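# The Virial Expansion of the Dilute Planar Bose Gas to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract**

For bosons in the plane with a repulsive interaction of finite range, hard discs included, the pressure of the normal phase is proved to have a universal asymptotic expansion to all orders in the running coupling $\alpha$. The expansion holds down to any fixed multiple, greater than one, of the predicted superfluid transition temperature. At fixed fugacity the $N$-th remainder is at most $C^NN!\,\alpha^N$, so the logarithmic series determines the pressure up to a power of the scattering length. The third order is calculated at arbitrary fugacity, and in closed form for the third virial coefficient.

## 1. Introduction.

The equation of state of a planar Bose gas can be measured with trapped atoms [1]. In the normal phase, the analytic benchmark is the virial expansion of Ren [2], a counterpart of the three-dimensional expansion of Lee and Yang [3]. It gives the pressure to second order in a running coupling, by a formal calculation without an error estimate.

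On the rigorous side, the free energy is known to first order [4]. The next order is known for the ground state [5], and as an upper bound at temperatures below the transition [6]. The functional renormalization group gives an approximate equation of state at all temperatures [7]. For the normal phase we know of no proof of the second order and no calculation of the third.

We set the boson mass to $1/2$ and consider
$$H=-\sum_i\nabla_i^2+\sum_{i<j}V(x_i-x_j).\tag{1}$$
Here $V$ is radial, takes values in $[0,\infty]$ and vanishes beyond a distance $r_0$. Its scattering length $a>0$ is defined by the solution of $(-2\nabla^2+V)\varphi=0$, which is proportional to $\ln(r/a)$ for $r>r_0$. With the thermal wavelength $\lambda=\sqrt{4\pi\beta}$ and Euler's constant $\gamma$, the running coupling is
$$\frac1\alpha=\ln\frac{2\lambda^2}{\pi a^2}-\gamma .\tag{2}$$
The constant follows Ren's rule that the second virial coefficient have no $\alpha^2$ term. (His scattering length is $\frac12e^\gamma a$. In that variable, (2) differs in the sign of $\gamma$ from the formula in the preprint of [2].)

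We assume $8r_0^2\le a\lambda$, which holds for any fixed $V$ at low temperature. All constants below are then independent of $V$. Let $z$ be the fugacity, $g_k(z)=\sum_{l\ge1}z^l/l^k$, and let
$$P=\lambda^2\beta p=\sum_l b_lz^l$$
be the reduced pressure in the infinite volume limit.

We shall construct functions $P_0=g_2,P_1,P_2,\dots$, holomorphic in $|z|<1$ and independent of $V$, and prove two estimates. First, for each $N\ge1$ there is a constant $C_N$ such that, for all sufficiently small $\alpha>0$,
$$\Big|P-\sum_{k<N}P_k(z)\alpha^k\Big|\le\frac{\alpha^N}{(1-z)^{N-1}}\Big(\ln\frac1\alpha\Big)^{C_N},\qquad 0<z\le1-\alpha\ln^2\frac1\alpha .\tag{3}$$
This turns the power counting of [2] into an error bound. Second, for each $\zeta<1$ there is a constant $C$ such that, for $0<\alpha\le1/C$ and all $N\ge1$ simultaneously,
$$\Big|P-\sum_{k<N}P_k(z)\alpha^k\Big|\le C^NN!\,\alpha^N,\qquad 0<z\le\zeta .\tag{4}$$
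With $N=\lfloor1/(eC\alpha)\rfloor$, the error in (4) is $O((a/\lambda)^c)$ for some $c=c(\zeta)>0$. Any fixed order leaves an inverse power of $\ln(\lambda/a)$ instead.

Section 2 replaces $V$ by a family of soft potentials. Section 3 proves (3) and (4), and Section 4 calculates $P_3$. The thermodynamic functions follow in Section 5, and the range of validity is discussed in the last section. The supporting estimates are proved in the appendices.

## 2. The Equivalent Soft Potential.

We choose units with $\beta=1$. Then
$$\frac1\alpha=\Theta(a),\qquad \Theta(y)\equiv\ln\frac8{y^2}-\gamma,$$
and our assumption gives $r_0\le e^{-1/(4\alpha)}$. The letters $C,c$ denote positive constants that may change from line to line.

Let $V_1,V_2$ be repulsive potentials with the same scattering length and range at most $R\le1/e$. Appendix A shows that
$$|P_{V_1}(z)-P_{V_2}(z)|\le C\,[1+g_1(z)]^3R^{1/10},\qquad 0<z<1 .\tag{5}$$
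We may therefore soften the potential at fixed $a$, as is done by other means in [5,6]. For an integer $L\ge1$ put $R=e^{-L}$ and
$$W=8\pi v\,w_R,\qquad w_R(y)=\frac{\mathbf 1(|y|\le R)}{\pi R^2}.$$
The zero energy solution inside the disc is $I_0(2\sqrt v\,r/R)$. Matching it to $\ln(r/a)$ gives
$$\frac1\alpha=\Theta(R)+\frac1{\psi(v)},\qquad \psi(v)=\frac{\sqrt v\,I_1(2\sqrt v)}{I_0(2\sqrt v)}=v+O(v^2).\tag{6}$$
Thus $v$ is a holomorphic function of $\alpha$ for $|\alpha|\le c/L$. It satisfies $|v|\le2|\alpha|$ and is positive for $\alpha>0$. We write $P^L$ and $b_l^L$ for the pressure and cluster coefficients of $W$, regarded as functions of $\alpha$.

The zero energy solution can be normalized so that $\varphi=1-v\,\Theta*(w_R\varphi)$, and then $\alpha=v\int w_R\varphi$. Iteration gives a second form of (6),
$$\alpha=v-\theta_1v^2+\theta_2v^3+\dots,\tag{7}$$
$$\theta_1=\langle\Theta(y_1-y_2)\rangle,\qquad\theta_2=\langle\Theta(y_1-y_2)\Theta(y_2-y_3)\rangle,$$
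where the $y_i$ are independent with density $w_R$.

Appendix B proves two bounds on the cluster coefficients. The first is
$$|b_l|\le C^l .\tag{8}$$
It holds for every repulsive potential of range at most $1/e$. It also holds for $W$ with complex $|v|\le c/(l+L)$.

For the second, let $\kappa=1-|z|>0$, $L\ge\ln(1/\kappa)$ and $0\le\alpha\le c\kappa/L$. Then
$$\sum_l|b_l^L||z|^l\le CL,\qquad \sum_l|\partial_\alpha^kb_l^L||z|^l\le C_k\kappa^{1-k}L^{3k+1}\quad(k\ge1),\tag{9}$$
and the fugacity series sums to $P^L$.

## 3. Virial Expansion to All Orders.

Each soft potential gives an approximation that is holomorphic in a disc $|\alpha|\le c/L$, and successive approximations differ exponentially little. As in Bernstein's inverse theorems of approximation theory, this forces an expansion to exist. No analysis of high order diagrams is needed.

We use the two-constants theorem [8] in a slit disc. Suppose $f$ is holomorphic with $|f|\le M$ in $|x|<r$, and $|f|\le\varepsilon\le M$ on $[0,r)$. The harmonic measure of the slit tends to one at its tip. Hence for every $0<\nu<1$ there is $c_\nu>0$ such that
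$$|f(x)|\le\varepsilon^{1-\nu}M^\nu\qquad\text{for }|x|\le c_\nu r .\tag{10}$$
Apply this with $\nu=1/2$ to $P_{V_1}-P_{V_2}$ in a small fixed disc of the $z$ plane. By (5), (8) and Cauchy's estimate,
$$|b_l[V_1]-b_l[V_2]|\le C^lR^{1/20}.\tag{11}$$

**The factorial bound.** Fix $\zeta<1$, on which the constants may now depend. For complex $|z|\le\zeta$ define
$$S_L=\sum_{l\le L}b_l^Lz^l,\qquad d_L=S_L-S_{L-1},\qquad S_0=0 .$$
By (8), $d_L$ is holomorphic in $|\alpha|\le c/L$ and bounded there by $C^L$.

For real $0\le\alpha\le c/L$ it is much smaller. Use (11) for the terms $l\le\epsilon L$, and use (9) at radius $\sqrt\zeta$ for the others. For large $L$ this gives
$$|d_L|\le CL\big(C^{\epsilon L}e^{-L/20}+\zeta^{\epsilon L/2}\big),$$
which decays exponentially when $\epsilon$ is small. Now apply (10) in the variable $\alpha$, with $\nu$ small enough to overcome $C^L$. We find a constant $c_1\le1/2$ such that
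$$|d_L|\le Ce^{-cL}\qquad\text{for }|\alpha|\le c_1/L .$$
The Taylor coefficients of $d_L$ in $\alpha$ therefore obey
$$|d_{L,k}|\le Ce^{-cL}(L/c_1)^k .\tag{12}$$
Consequently the limit
$$P_k(z)=\sum_{L\ge1}d_{L,k}=\lim_{L\to\infty}\frac1{k!}\,\partial_\alpha^kS_L\Big|_{\alpha=0}\tag{13}$$
exists uniformly for $|z|\le\zeta$. It is holomorphic in the unit disc and makes no reference to $V$.

Given a small $\alpha$, let $L_*=\lfloor c_1/(2\alpha)\rfloor$. Since $r_0\le e^{-L_*}$, eqs. (5) and (9) give, for $0<z\le\zeta$,
$$|P-S_{L_*}|\le Ce^{-c/\alpha}\le C^NN!\,\alpha^N .$$
Furthermore,
$$S_{L_*}-\sum_{k<N}P_k\alpha^k=\sum_{L\le L_*}\sum_{k\ge N}d_{L,k}\alpha^k-\sum_{L>L_*}\sum_{k<N}d_{L,k}\alpha^k .$$
Put $x=\alpha L/c_1$. In the first double sum $x\le1/2$, so $\sum_{k\ge N}x^k\le2x^N$. In the second $x>1/2$, so $\sum_{k<N}x^k\le2(2x)^N$. By (12), the right side is at most
$$C(2\alpha/c_1)^N\sum_LL^Ne^{-cL}\le C^NN!\,\alpha^N$$
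in modulus. This proves (4).

The last estimate holds for complex $z$. Together with (11), it shows that each $b_l[V]$ also has a complete expansion, obtained from the coefficients of $z^l$ in the $P_k$.

**The bound near $z=1$.** Fix $N$ and put $\kappa=1-z$. Under the conditions of (9), Taylor's formula gives
$$\Big|P^L-\sum_{k<N}P_k^L\alpha^k\Big|\le C_N\alpha^N\kappa^{1-N}L^{3N+1},\tag{14}$$
where $P_k^L$ are the Taylor coefficients of $P^L$.

Let $L\ge\ln(1/\kappa)$ be large in terms of $N$, and set $\alpha_0=\kappa e^{-L/(10N)}$. By (5) and (14), the polynomial $\sum_{k<N}(P_k^{L+1}-P_k^L)\alpha^k$ is bounded on $[0,\alpha_0]$ by $C_NL^{3N+1}e^{-L/10}$. All norms on polynomials of degree less than $N$ are equivalent, so
$$|P_k^{L+1}-P_k^L|\le C_N\alpha_0^{-k}L^{3N+1}e^{-L/10}\le C_N\kappa^{-k}e^{-L/(20N)} .$$
Hence $P_k^L$ converges as $L\to\infty$, with an error of the same form.

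Now take $L=\lceil20N^2\ln(1/\alpha)\rceil$. For small $\alpha$ and $\kappa\ge\alpha\ln^2(1/\alpha)$, the conditions of (9) hold and $r_0\le e^{-L}$. Replacing $P^L$ by $P$ in (14), and each $P_k^L$ by its limit, costs only $C_N\alpha^N$. The limits equal (13), because an asymptotic expansion at fixed $z$ is unique. This proves (3).

## 4. Virial Expansion to the Third Order.

By (13), we may calculate with $W$ at a fixed power of $z$, where all sums are finite, and then let $R\to0$. Since $W$ is bounded, the Taylor coefficients in $v$ are the ordinary connected thermal diagrams.

A line represents $\sum_sz^sG_s(x)$, where $G_s(x)=e^{-x^2/4s}/(4\pi s)$ and $s>0$ is congruent to the time difference modulo one. A vertex consists of two points whose separation $y$ has density $w_R$. Direct and exchange terms are drawn as one vertex. Four kinds of diagram occur through the third order.

**1) Ladders.** These have $k$ vertices on a cycle, with neighbors joined by a bubble of two parallel lines. Their weight is $(-v)^k/k$. We use the identity
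$$G_s(x)G_{s'}(x')=G_{s+s'}(x-x')\,G_h\Big(\frac{s'x+sx'}{s+s'}\Big),\qquad h=\frac{ss'}{s+s'} .$$
After integration over the vertex positions, the contribution to $P$ has the integrand
$$4\pi G_{h_1+\dots+h_k}(X)\prod_{b=1}^k\frac{2z^{s_b+s_b'}}{s_b+s_b'}\exp\Big(-\frac{\eta_b^2}{4(s_b+s_b')}\Big).\tag{15}$$
Here $|X|\le CR$, $\eta_b=y_{b+1}\mp y_b$, $s_b=i_b+t_b$ and $s_b'=j_b+t_b$. The indices $i_b,j_b$ are nonnegative integers, $0<t_b\le1$, and $\sum t_b$ is an integer.

Since $\sum h_b\ge1/2$, we may set $X=0$ with relative error $O(R^2)$. The same holds for $\eta_b$, except in a vacuum bubble $i_b=j_b=0$. For such a bubble and a smooth function $f$,
$$\int_0^1\frac{e^{-\eta^2/8t}}tf(t)\,dt=\Theta(\eta)f(0)+\int_0^1\frac{f(t)-f(0)}t\,dt+O\big(|\eta|\,\|f\|_{C^1}\big).\tag{16}$$
Accordingly we define
$$\Lambda_k(z)=\sum_{i_b,j_b\ge0}{\rm Pf}\!\!\int\limits_{\substack{0<t_b\le1\\ \sum t_b\in\mathbb Z}}\!\!\frac{dt_1\cdots dt_{k-1}}{h_1+\dots+h_k}\prod_{b=1}^k\frac{2z^{s_b+s_b'}}{s_b+s_b'} .\tag{17}$$
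The finite part Pf means that we restrict to $t_b>\epsilon$, drop the positive powers of $\ln\epsilon$, and let $\epsilon\to0$. In particular $\Lambda_1=2g_1^2$.

Near any point of the simplex $\sum t_b=1$, the small $t_b$ are independent coordinates, so (16) applies to each of them. Every $\Theta$ term deletes one bubble. For $k=3$ there is also the triangle $\sum t_b=2$. There $1/(t_1t_2t_3)$ is integrable, and dominated convergence applies. The three ladders thus give
$$-v\Lambda_1+v^2\big(\tfrac12\Lambda_2+\theta_1\Lambda_1\big)-v^3\big(\tfrac13\Lambda_3+\theta_1\Lambda_2+\theta_2\Lambda_1\big).\tag{18}$$

**2) The ring.** Three vertices are joined pairwise by two antiparallel lines. There are $4^3$ contractions, so the weight is $-4^3(v/2)^3/3!=-\frac43v^3$.

The integrand again has the form (15), with $s_b+s_b'=l_b$ a positive integer. It is bounded by its value at $R=0$. That value is integrable, because $h_b\ge\frac12{\rm dist}(s_b,\mathbb Z)$. The limit is $-\frac{32}3v^3\Pi$, where
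$$\Pi(z)=\sum_{l_1,l_2,l_3\ge1}\frac{z^{l_1+l_2+l_3}}{l_1l_2l_3}\int\limits_{\substack{0<s_b<l_b\\ s_1+s_2+s_3\in\mathbb Z}}\frac{ds_1\,ds_2}{\sum_bs_b(l_b-s_b)/l_b}.\tag{19}$$

**3) The second order ladder with a tadpole.** The insertion multiplies a line of duration $s$ by $-4vg_1s\,[1+O(R^2)]$ and displaces it by at most $R$. The displacement has no effect in the limit, because in a vacuum bubble the factor $s=t$ cancels the singularity $1/t$. The four durations add up to the power of $z$. With a prime on a function of $z$ denoting $d/d\ln z$, the contribution is
$$-4v^3g_1\big(\tfrac12\Lambda_2+\theta_1\Lambda_1\big)' .\tag{20}$$

**4) Trees of closed lines.** Every closed line has integer duration, so $R$ may be set to zero with relative error $O(R^2)$. These diagrams are generated by the Hartree–Fock equations
$$P=g_2(\tilde z)+2vg_1(\tilde z)^2,\qquad \ln\tilde z=\ln z-4vg_1(\tilde z).$$
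Beyond the first order, which is already in (18), they give
$$8v^2g_0g_1^2-v^3\big(32g_0^2g_1^2+\tfrac{32}3g_{-1}g_1^3\big).\tag{21}$$

We add the four contributions and eliminate $v$ by (7). All terms containing $\theta_1$ or $\theta_2$ cancel. The errors at orders $v$ and $v^2$ are $R$ times a power of $L$, and those at order $v^3$ are $o(1)$, so none survives the substitution. With
$$\Phi_2=\tfrac12\Lambda_2,\qquad\Phi_3=-\tfrac13\Lambda_3-\tfrac{32}3\Pi,\tag{22}$$
the result is
$$\boxed{\begin{aligned}P={}&g_2-2\alpha g_1^2+\alpha^2\big(8g_0g_1^2+\Phi_2\big)\\&+\alpha^3\Big(\Phi_3-4g_1\Phi_2'-32g_0^2g_1^2-\tfrac{32}3g_{-1}g_1^3\Big)+O(\alpha^4).\end{aligned}}\tag{23}$$
The remainder obeys (3) and (4) with $N=4$.

Appendix C shows that $\Phi_2=4F+2D$, where $F$ and $D$ are Ren's series. The first line of (23) is therefore his equation of state. The same appendix gives
$$\Phi_2=4\ln2\;z^3+O(z^4),\qquad \Phi_3=\frac{\pi^2}3z^2+\Big[\frac{\pi^2}3+4g_2\big(\tfrac34\big)-32\chi\Big]z^3+O(z^4),\tag{24}$$
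where $\chi=1-2^{-2}+4^{-2}-5^{-2}+7^{-2}-\dots=0.7813\ldots$

## 5. Thermodynamical Functions.

We restore $\beta$, fix $V$, and keep $\xi=n\lambda^2$ in a compact subset of $(0,\infty)$, where $n$ is the density. Put $z_0=1-e^{-\xi}$.

The pressure is convex in $\ln z$, and $g_2$ is strictly convex. By (4), the supremum in $\beta\lambda^2f=\sup_z(\xi\ln z-P)$ is therefore attained near $z_0$. The free energy density $f$ thus has a complete expansion, which begins
$$\beta\lambda^2f=\xi\ln z_0-g_2(z_0)+2\alpha\xi^2-\alpha^2\Phi_2(z_0)-\alpha^3\Phi_3(z_0)+O(\alpha^4).\tag{25}$$

If a convex function is within $\varepsilon$ of a smooth one, their first derivatives agree to $O(\sqrt\varepsilon)$. Now $f$ is convex in $n$, $\beta f$ is concave in $\beta$, and the order of the expansion is arbitrary. We may therefore differentiate it once in either variable. Using $\beta\,d\alpha/d\beta=-\alpha^2$, we obtain the chemical potential, the pressure and the energy density $u$:
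$$\beta\mu=\ln z_0+4\alpha\xi-\frac{\alpha^2\Phi_2'+\alpha^3\Phi_3'}{e^\xi-1}+O(\alpha^4),\tag{26}$$
$$P=g_2+2\alpha\xi^2+\sum_{k=2,3}\alpha^k\Big(\Phi_k-\frac{\xi\,\Phi_k'}{e^\xi-1}\Big)+O(\alpha^4),\tag{27}$$
$$\beta\lambda^2(u-p)=-2\alpha^2\xi^2+2\alpha^3\Phi_2+3\alpha^4\Phi_3+O(\alpha^5).\tag{28}$$
All functions here are evaluated at $z_0$.

For the density series $\beta p=n+B_2n^2+B_3n^3+\dots$, eqs. (23) and (24) give
$$\frac{B_2}{\lambda^2}=-\frac14+2\alpha-\frac{\pi^2}3\alpha^3+O(\alpha^4),\tag{29}$$
$$\frac{B_3}{\lambda^4}=\frac1{36}-8\ln2\;\alpha^2+\Big[64\chi-8g_2\big(\tfrac34\big)\Big]\alpha^3+O(\alpha^4).\tag{30}$$

Eq. (29) can be checked independently. The Beth–Uhlenbeck formula, with the low energy $s$-wave phase shift, reads
$$b_2-\frac14\simeq-\frac2\pi\int_0^\infty dE\,e^{-E}\,{\rm arccot}\,\frac{\alpha^{-1}-\ln E-\gamma}\pi=-2\alpha+\frac{\pi^2}3\alpha^3+\dots,$$
in agreement with $B_2=-\lambda^2b_2$.

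## 6. Concluding Remarks.

Fix $0<\epsilon<1$ and suppose $1-z\ge\alpha^{1-\epsilon}$. Each further order in (3) then gains a factor $\alpha^\epsilon$, up to logarithms. In this region, (3) with $N=1$ and convexity give $\xi=g_1(z)+O(1)$. The expansion therefore extends to $n\lambda^2\simeq(1-\epsilon)\ln(1/\alpha)$. This is the temperature $T_c/(1-\epsilon)$, where $k_BT_c\simeq4\pi n/\ln\ln(1/na^2)$ is the predicted transition point [9].

The new term is not small at the couplings $\alpha\approx0.1$ estimated in [2] for atomic traps. The two coefficients in (30) are about $-5.55$ and $42.2$. At $\alpha=0.1$, the third order cancels three quarters of the second.

Our estimates do not cover the critical region or the superfluid phase. We have not optimized the constants, and we do not claim that the growth $N!$ in (4) is attained.

## Appendix A

We prove (5), beginning with two particles. Semigroups, including those with hard cores, are defined by the Feynman–Kac formula.

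**Two particles.** Let ${\sf h}_i=-2\nabla^2+V_i$ and $K_t=e^{-t{\sf h}_1}-e^{-t{\sf h}_2}$. We claim that
$$\iint|K_t(y,y')|\,dy\,dy'\le Ct\,(R/\sqrt t)^{1/5}\qquad(t\ge R^2).\tag{A1}$$
By scaling, take $t=1$, with both potentials supported strictly inside a circle of radius $r$. The kernel $|K_1|$ is bounded by the measure of free paths that visit this disc. It is therefore enough to treat small $r$.

For $\|f\|_2=1$ put $u_i=({\sf h}_i+1)^{-1}f$. The free resolvent kernel is square integrable, so $|u_i|\le C$. Start a Brownian path $Y$ at $|y|=r$ and stop it at the time $\tau$ when it reaches radius $\rho=\sqrt r$. The Green function of that disc has $L^2$ norm $O(\rho)$, and $E\tau=O(\rho^2)$. Hence
$$u_i(y)=E_y\big[e^{-\int_0^\tau V_i}\,u_i(Y_\tau)\big]+O(\rho).$$

Regard $V_i$ as a killing rate. The survival probability is $\ln(r/a)/\ln(\rho/a)$, the same for both potentials. The exit distribution of surviving paths is the harmonic measure seen from $y$, minus a weighted average of harmonic measures seen from the killing points. All these points lie within radius $r$. By Poisson's formula, each harmonic measure is uniform up to $O(r/\rho)$. Thus
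$$u_i(y)=\frac{\ln(r/a)}{\ln(\rho/a)}\,\bar u_i(\rho)+O(\sqrt r),\tag{A2}$$
where the bar denotes the angular average.

Let $A$ be the supremum of $|u_1-u_2|$ on $|y|=r$. Outside this circle the difference solves the free homogeneous equation, so
$$|u_1-u_2|(y)\le A\,{\rm K}_0(|y|/\sqrt2)/{\rm K}_0(r/\sqrt2),$$
where ${\rm K}_0$ is the modified Bessel function. At $|y|=\rho$ the ratio tends to $1/2$ as $r\to0$. Then (A2) gives $A\le\frac34A+C\sqrt r$, and so $\|u_1-u_2\|_2\le C\sqrt r$.

The operator $e^{-{\sf h}}$ is the function $e^{1-1/x}$ of the resolvent. This function extends from $[0,1]$ to a smooth function of compact support, and is therefore operator Lipschitz. It follows that $\|K_1\|\le C\sqrt r$.

Restricted to a disc of radius $M$, $K_1$ has trace norm at most $CM^2$. Its Hilbert–Schmidt norm there is thus at most $CMr^{1/4}$. Paths that visit the potential and have an endpoint outside the disc have measure at most $Ce^{-cM^2}$. By the Schwarz inequality,
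$$\iint|K_1|\le CM^3r^{1/4}+Ce^{-cM^2}.$$
The choice $M=\ln(1/r)$ proves (A1).

**Many particles.** We use Ginibre's representation [10] of the Dirichlet partition function in a square $\Omega$:
$$\Xi=\sum_m\frac1{m!}\int\prod_{i=1}^m{\cal M}(d\omega_i)\,e^{-U},\qquad{\cal M}=\sum_{j\ge1}\frac{z^j}j\int dx\,\mathbb W^j_{xx}.$$
Here $\mathbb W^j_{xx}$ is the Brownian loop measure of duration $j$ and mass $1/(4\pi j)$, and the loops stay in $\Omega$. Each loop consists of $j$ legs of unit duration. The energy $U$ is the sum of $\int_0^1V(x(t)-x'(t))\,dt$ over pairs of distinct legs.

Cut the unit time interval into equal slices of length $\delta\in[R/2,R]$. This cuts each leg into pieces. We require only the endpoints of the pieces to lie in $\Omega$. Since $V\ge0$, this changes $\ln\Xi$ by at most the measure of the added loops, which is $o(|\Omega|)$.

Give each pair of pieces in the same slice the weight
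$$e_s=(1-s)e^{-\int V_1}+se^{-\int V_2}\in[0,1].$$
The resulting partition function $\Xi_s$ interpolates between the two gases. Differentiation in $s$ selects a pair $x,x'$ and produces $(e_1-e_0)QQ'$. Here $Q$ collects the other weights involving $x$ or $x'$, and $Q'$ collects the rest. Write $Q=1-(1-Q)$.

In the first term, $Q'$ does not depend on the interiors of $x$ and $x'$. Integrating over these interiors produces $-K_\delta$ in the relative coordinate. The second term vanishes unless, within the slice, $x$ comes within distance $R$ of $x'$ and a third piece comes within $R$ of one of them. It is bounded by $Q'$ times the number of such third pieces.

Now take absolute values, and delete from $Q'$ all weights involving the loops that carry the two or three marked pieces. The other loops sum to $\Xi_s$. For $k$ marked pieces, the remaining parts of the marked loops give a $k\times k$ permanent of the kernel
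$$\sum_{j\ge1}z^jG_{j-\delta}\le g_1(z)/(2\pi).$$
Three free pieces that approach one another as above have measure at most $C|\Omega|(R+\sqrt\delta)^4$. Summing over the $1/\delta$ slices gives
$$\frac{|\partial_s\ln\Xi_s|}{|\Omega|}\le\frac C\delta\Big(g_1^2\iint|K_\delta|+g_1^3\delta^2\Big).$$
With (A1), this proves (5).

## Appendix B

We prove (8) and (9). Write $U_i$ for the energy within loop $i$, and $U_e$ for the energy between a pair $e$ of loops. Penrose's identity [11] turns the Mayer sum over connected graphs into a sum over trees:
$$b_l=4\pi\sum_m\frac1{m!}\sum_{j_1+\dots+j_m=l}\ \prod_i\frac1{4\pi j_i^2}\;E\!\int du_2\cdots du_m\,e^{-\sum U_i}\sum_{\cal T}\prod_{e\in\cal T}(e^{-U_e}-1)\prod_{e\in{\cal T}'}e^{-U_e}.\tag{B1}$$
Here $E$ averages over independent loops of durations $j_i$, rooted at $u_1=0,u_2,\dots,u_m$. The set ${\cal T}'$ is disjoint from the tree $\cal T$ and depends only on $\cal T$.

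When the sum of absolute values in (B1), weighted by $|z|^l$, converges, it also bounds the finite volume series per unit area. The fugacity series then equals the pressure [10,12]. We shall also use Cayley's formula,
$$\sum_{\cal T}\prod_{\{i,i'\}\in\cal T}\sigma_i\sigma_{i'}=\Big(\prod_i\sigma_i\Big)\Big(\sum_i\sigma_i\Big)^{m-2}.\tag{B2}$$

**An operator inequality.** For $l$ distinguishable particles on the unit torus, with $H_0=-\sum\nabla_i^2$, we claim that
$$\sum_{i<j}w_R(x_i-x_j)\le C(l+L)(H_0+l).\tag{B3}$$
It is the sum $l+L$, in place of a product, that yields $N!$ in (4).

Let $J$ be the least constant such that $\sum_{i<j}w_{e^{-s}}\le J(H_0+l)$ for all $s=1,\dots,L$. For such an $s$, define
$$A(x)=\frac x{2\pi}\Big[\max(|x|,e^{-s})^{-2}-\max(|x|,e^{-1})^{-2}\Big],\qquad A_{ij}=A(x_i-x_j).$$
Then $\nabla\cdot A=w_{e^{-s}}-w_{1/e}$. Integration by parts gives, in any state,
$$\Big\langle\sum_{i<j}w_{e^{-s}}\Big\rangle\le Cl^2+\langle H_0\rangle^{1/2}\Big\langle\sum_i\Big|\sum_{j\ne i}A_{ij}\Big|^2\Big\rangle^{1/2}.$$
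Since $|A|^2\le C\sum_{s'=1}^Lw_{e^{-s'}}$, the two-body terms in the last square are bounded by $CLJ(H_0+l)$.

The three-body terms are treated as in [13]. We have $|A|\le C/|x|$ and $|\nabla A|\le C/|x|^2$, and hence
$$|A(x)-A(y)|\le C|x-y|/\min(|x|,|y|)^2 .$$
Label a triple so that $x_1-x_2$ is its shortest side, and let $d$ be its longest side. Its contribution is twice
$$A_{12}\cdot(A_{13}-A_{23})+A_{13}\cdot A_{23}\le C/d^2 .$$
Hardy's inequality in four dimensions bounds $1/d^2$ by $C(1-\nabla_1^2-\nabla_2^2-\nabla_3^2)$. All triples together thus give at most $Cl^2(H_0+l)$. Therefore $J\le Cl+C\sqrt{LJ+l^2}$, which implies (B3).

**Proof of (8).** For the potential $W$ write $U=v\hat U$. A tree term in (B1) is bounded by $e^{|v|\hat U}$. It vanishes unless each pair of loops joined in the tree comes within distance $R$.

Periodizing $w_R$ on the unit torus increases $\hat U$ to a quantity $\hat U_{\rm per}$. This quantity is unchanged when any single loop is shifted by a vector of $\mathbb Z^2$. Average $u_1$ over the unit square, and write each other root as a point of that square plus a lattice vector.

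For each loop define
$$\sigma=\sum_{\rm legs}\big(1+\max_t|x(t)-x(0)|\big)^2 .$$
At most $9\sigma_i\sigma_{i'}$ lattice shifts bring two loops within distance $R$. By (B2), the sum over shifts and trees is at most $m!\,C_\epsilon^m e^{\epsilon\sum\sigma_i}$, for any $\epsilon>0$.

Separate the two exponentials by the Schwarz inequality. For small $\epsilon$, the kernel of one leg with its weight from $e^{2\epsilon\sigma}$ is bounded and integrable, by the Gaussian tail of the maximum. The integral of $e^{2\epsilon\sum\sigma_i}$ is therefore at most $C^l$.

The integral of $e^{2|v|\hat U_{\rm per}}$ is bounded by a torus trace with a permutation operator inserted. That trace is at most
$${\rm Tr}\,\exp\Big(-H_0+16\pi|v|\sum_{i<j}w_R\Big)\le e^{l/2}\,{\rm Tr}\,e^{-H_0/2}\le C^l,$$
by (B3), provided $|v|\le c/(l+L)$. There are fewer than $2^l$ compositions of $l$, so (8) follows. For a general repulsive potential the same argument applies with $e^{|v|\hat U}$ replaced by one.

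**Proof of (9).** Put $L_l=L+\ln l$. We first show that
$$\Big(E\sup_{u_2,\dots,u_m}\hat U^k\Big)^{1/k}\le C_k\,l\,m\,L_l^2 .\tag{B4}$$

Fix a leg and a loop, and condition on the leg. The loop, with that leg removed if it belongs to it, is a Brownian bridge $B$ of some duration $T\le l$. By time reversal it suffices to treat its first half. Let $x(t)$ be the periodic repetition of the leg, and put
$$I(u)=\int_0^{T/2}w_{2R}(B_t-x(t)-u)\,dt .$$
For $s<t\le T/2$, the conditional density of $B_t$ given the path up to time $s$ is at most $1/(2\pi(t-s))$. Also $w_{2R}\le CR^{-2}$. Order the times in $I^q$, as in Khas'minskii's lemma. Each of the last $q-1$ time integrals gives at most $CL_l$. Integrating the first factor over $u$ then gives
$$E\int I(u)^q\,du\le q!\;l\,(CL_l)^{q-1}.$$

We have $w_R(y-u)\le4w_{2R}(y-u')$ whenever $|u-u'|\le R$. So the supremum over $u$ of the corresponding integral with $w_R$ has $L^q$ norm at most $CqL_l(l/R^2)^{1/q}$. Take $q=k+\lceil L_l\rceil$ and sum over the $lm$ choices of leg and loop. This gives (B4).

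Now let $v\ge0$. Each tree term in (B1) equals $(-v)^{m-1}\prod_{e\in\cal T}\hat U_e$ times an average of $e^{-vY}$, where $0\le Y\le\hat U$ is independent of $v$. The integral of $\hat U_{\{i,i'\}}$ over the relative position is exactly $8\pi j_ij_{i'}$. Let $r$ of the $k$ derivatives fall on $v^{m-1}$. By (B2) and (B4),
$$|\partial_v^kb_l|\le C_kL_l^{2k}\sum_m\ \sum_{r\le\min(k,m-1)}\frac{m^k(2v)^{m-1-r}}{m!}\,l^{\,m-2+k-r}\sum_{j_1+\dots+j_m=l}\frac1{j_1\cdots j_m}.$$

Multiply by $|z|^l\le e^{-\kappa l}$ and sum over $l$. The term $k=0$, $m=1$ gives at most $\pi^2/6$. In all other terms $q=m-2+k-r$ is nonnegative. Since $L\ge\ln(1/\kappa)$,
$$l^qL_l^{2k}e^{-\kappa l/2}\le C_kL^{2k}q!\,(4/\kappa)^q,\qquad g_1(e^{-\kappa/2})\le3L .$$
These terms therefore add up to at most
$$C_k\kappa^{1-k}L^{3k+1}\sum_{m,r}m^{2k}\,(24vL/\kappa)^{m-1-r}.$$
The last sum is bounded when $v\le\kappa/(48L)$. Finally, Cauchy's estimate for (6) gives $|\partial_\alpha^jv|\le C_jL^{j-1}$, and the chain rule yields (9).

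## Appendix C

**The second order.** With $t=t_1$, eq. (17) gives
$$\Phi_2=2\sum z^l\,{\rm Pf}\!\int\frac{dt}Q,\qquad Q=s_1s_1'(s_2+s_2')+s_2s_2'(s_1+s_1'),$$
where $l$ is the sum of the four durations. The unit intervals join into segments in the direction $(1,1,-1,-1)$, and each segment ends where a duration vanishes.

Along a segment, $Q$ is quadratic in $t$ with leading coefficient $-l$. Each end therefore contributes
$$\frac1{\sqrt\Delta}\ln\frac{\sqrt\Delta+\dot Q}{\sqrt\Delta-\dot Q},\qquad\Delta=\dot Q^2+4lQ,$$
where $\dot Q$ is the inward derivative. At an end $(0,m,r,s)$ we have $\dot Q=2rs$ and $\Delta=4rs(r+m)(s+m)$. An end with $m\ge1$ occurs in four ways. An end with $m=0$ occurs in two ways and has finite part $\frac1{2rs}\ln\frac{2rs}{r+s}$. Hence $\Phi_2=4F+2D$, where, as in [2],
$$F=\sum_{r,s,m\ge1}\frac{z^{r+s+m}}{\sqrt{rs(r+m)(s+m)}}\ln\frac{\sqrt{(r+m)(s+m)}+\sqrt{rs}}{\sqrt{(r+m)(s+m)}-\sqrt{rs}},$$
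$$D=\sum_{r,s\ge1}\frac{z^{r+s}}{rs}\ln\frac{2rs}{r+s}.$$
The coefficient of $z^3$ in $\Phi_2$ is $2\ln3+2\ln\frac43=4\ln2$.

**The third order ladder.** Let $f_k$ be the $k$-fold convolution of ${\rm Pf}(1/t)$ on $t\ge0$. The Laplace transform of ${\rm Pf}(1/t)$ is $-\ln s-\gamma$, so
$$\sum_k\frac{x^k}{k!}f_k(t)=\frac{e^{-\gamma x}\,t^{x-1}}{\Gamma(x)} .$$
This gives
$$f_2=2\,{\rm Pf}\frac{\ln t}t-\frac{\pi^2}6\delta(t),\qquad f_3(1)=-\frac{\pi^2}2 .$$
The $z^2$ term of $\Lambda_3$ has three vacuum bubbles. In the $z^3$ term, one of the six indices $i_b,j_b$ equals one. Therefore
$$\Lambda_3=2f_3(1)z^2+6z^3\int_0^1\frac{f_2(t)\,dt}{1-3t/4}+\dots=-\pi^2z^2-\Big[\pi^2+12g_2\big(\tfrac34\big)\Big]z^3+\dots$$

**The ring.** For $l_1=l_2=l_3=1$, the triangles $\sum s_b=1$ and $\sum s_b=2$ in (19) contribute equally. The coefficient of $z^3$ in $\Pi$ is
$$\int_{s_1+s_2+s_3=1}\frac{ds_1\,ds_2}{s_1s_2+s_2s_3+s_3s_1}=4\int_0^\infty x\,{\rm K}_0(x)^3\,dx=3\chi .$$
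The first equality follows from ${\rm K}_0(x)=\frac12\int_0^\infty e^{-s-x^2/4s}\,ds/s$. The second is the Bessel moment $c_{3,1}$ of [14]. Substitution in (22) gives (24).
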